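\documentclass[10pt]{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\def\R{\mathbb{R}}

\title{A short proof of a sum-product estimate beyond $4/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a finite set $A\subset\R$ satisfies
\[
\max\{|A+A|,|AA|\}\geq |A|^{\frac43+\frac1{357}-o(1)}\,.
\]
This implies the theorem of Rudnev and Stevens, whose exponent is
$\frac43+\frac2{1167}$. The only result we quote is the Szemer\'edi--Trotter
theorem, which is applied twice. No additive energy, of any order, is used.
\end{abstract}

\section{Introduction}\label{sec:intro}
For a finite set $A$ of real numbers, write
\[
A+A:=\{a+b\colon a,b\in A\}\,,\qquad AA:=\{ab\colon a,b\in A\}\,.
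\]
The sum-product problem of Erd\H os and Szemer\'edi \cite{ES} asks for which
$\delta$ one always has
\[
\max\{|A+A|,|AA|\}\geq |A|^{1+\delta-o(1)}\,.
\]
Over the reals, $\delta=1$ is now known to be impossible \cite{BSSZ}.

Elekes \cite{Elekes} obtained $\delta=\frac14$ and Solymosi \cite{Solymosi}
obtained $\delta=\frac13$, each by a brief geometric argument. Konyagin and
Shkredov \cite{KS1} were the first to go further. After the refinements in
\cite{KS2,RSS,Shakan}, Rudnev and Stevens \cite[Theorem 1]{RS} reached
$\delta=\frac13+\frac2{1167}$. This was raised to $\frac13+\frac2{951}$ by Bloom
\cite{Bloom}, to $\frac13+\frac{10}{4407}$ by Cushman \cite{Cushman}, to
$\frac13+\frac1{303}$ by Zhang, Wang and Zeng \cite{ZWZ}, and to $0.338794$ in a
computer-assisted preprint of Jia and Shen \cite{JS}.

All these proofs beyond $\frac13$ combine an analysis of Solymosi's construction
with a separate theorem, which bounds a sumset from below in terms of
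third-moment additive energies. In \cite{RS} this is Theorem 4. One must also find
a subset of $A$ to which that theorem applies, by slicing $A\times A$ or by
Shakan's decomposition. We show that both the theorem and the passage to a subset
can be dispensed with. A single incidence count, Proposition~\ref{p:main} below,
takes their place.

\begin{theorem}\label{t:sumprod}
Every finite $A\subset\R$ with $|A|\geq2$ satisfies
\begin{equation}\label{e:main}
|A+A|^{72}\,|AA|^{47}\gg \frac{|A|^{159}}{\log^{41}|A|}\,.
\end{equation}
In particular, $\max\{|A+A|,|AA|\}\geq |A|^{\frac{159}{119}-o(1)}$.
\end{theorem}

Since $\frac{159}{119}=\frac43+\frac1{357}$, this contains the Rudnev--Stevens
estimate, as well as the sum-product exponents of Bloom and Cushman. Our exponent
is smaller than those of \cite{ZWZ,JS}; the contribution here is the simplicity
of the proof.

\subsubsection*{Organisation of paper}
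Section~\ref{sec:outline} explains the argument in the critical case.
Section~\ref{sec:prelim} states the Szemer\'edi--Trotter theorem and proves two
lemmata which, in one form or another, go back to \cite{KS1,ER}. The new step is
in Section~\ref{sec:prop}, and Section~\ref{sec:proof} deduces
Theorem~\ref{t:sumprod}.

\subsubsection*{Notation}
The constants implied by $\ll$, $\gg$ and $O(\cdot)$ are absolute. For
$X\subset\R$ and $\lambda\neq0$ put
\[
X_\lambda:=\{x\in X\colon \lambda x\in X\}\,.
\]
We shall count solutions of equations of the form
\begin{equation}\label{e:lin}
c_1x_1+c_2x_2+c_3x_3=0\,,\qquad c_1,c_2,c_3\in\R\setminus\{0\}\,.
\end{equation}
Two solutions are \emph{proportional} if one is a nonzero scalar multiple of the
other. Slopes denoted by $\lambda_1,\lambda_2,\lambda_3$ need not be distinct
unless we say so.

\subsection{Outline of the proof of Theorem~\ref{t:sumprod}}\label{sec:outline}
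This subsection is only motivation. Let $n=|A|$, and suppose that $A+A$ and
$\Pi=AA$ both have about $n^{4/3}$ elements. In the model case, $A\times A$ is
covered by $m\approx n^{4/3}$ lines through the origin, and for each of their
slopes $\lambda$ the set $A_\lambda$ has $\tau\approx n^{2/3}$ elements.

Solymosi's bound is then tight. As Konyagin and Shkredov found, this forces some
equation \eqref{e:lin} to have about $\tau^2$ solutions in some
$A_{\lambda_1}\times A_{\lambda_2}\times A_{\lambda_3}$, and the three slopes can
be taken from any prescribed half of the slopes. By the \emph{few sums, many
products} argument of Elekes and Ruzsa, about $\tau^2$ of these solutions are
pairwise non-proportional.

Earlier proofs use the equation to learn that $A_\lambda$ has little
multiplicative structure, and then discard it. We keep it. As it is homogeneous,
we may multiply its solutions by the elements of $A$, which gives about
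\[
n\tau^2\approx n^{21/9}
\]
distinct solutions in $\Pi_{\lambda_1}\times\Pi_{\lambda_2}\times\Pi_{\lambda_3}$.
But the $m$ sets $\Pi_\lambda$ all lie in $\Pi$, so they are either small or
overlap heavily. An element lying in many of them has many representations as a
ratio, and the Szemer\'edi--Trotter theorem limits the solutions involving such
elements. For a suitable half of the slopes, this leaves room for only about
\[
|\Pi|^2m^{-1/3}\approx n^{20/9}
\]
solutions, a contradiction.

\section{Preliminaries}\label{sec:prelim}
We use the Szemer\'edi--Trotter theorem \cite{SzT} in its two usual forms.

\begin{lemma}\label{l:st}
A finite set $P$ of points and a finite set $L$ of lines in $\R^2$ have
$O\big((|P||L|)^{2/3}+|P|+|L|\big)$ incidences. For $k\geq2$, the number of lines
containing at least $k$ points of $P$ is $O\big(|P|^2k^{-3}+|P|k^{-1}\big)$.
\end{lemma}

The next lemma adapts the argument of Elekes and Ruzsa \cite{ER}; compare
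\cite[Section 2]{KS1} and \cite[Lemma 3]{RS}. Here we count only the ratios that
occur in solutions of the equation.

\begin{lemma}\label{l:er}
Let $X,Y,Z\subset\R\setminus\{0\}$ have $\tau$ elements each. Suppose that an
equation \eqref{e:lin} has $q\geq1$ solutions in $X\times Y\times Z$, forming
$\rho$ classes under proportionality. Then $q^6\ll\tau^{10}\rho$.
\end{lemma}

\begin{proof}
After dilating the three sets, the equation is $x+y=z$. The ratios $y/x$ of its
solutions form a set $R$ with $|R|=\rho\leq\tau^2$. Let
$P=(Y\times X)\cup(Z\times Z)$, and let $W$ be the number of ordered pairs of
distinct points of $P$ that span a line with slope in $R$.

Call $x\in X$ popular if it is the first entry of at least $q/(4\tau)$ solutions,
and define popular $y\in Y$ likewise. At least $q/2$ solutions have both $x$ and
$y$ popular. For each of them there are at least $q^2/(4\tau)^2$ points
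$(y',x')\in Y\times X$ with $(y',x')+(x,y)\in Z\times Z$. The resulting pairs of
points are all different, so
\[
W\gg q^3/\tau^2\,.
\]

On the other hand, $|P|\leq2\tau^2$ and no line contains more than $2\tau$ points
of $P$. By Lemma~\ref{l:st}, for every $k\geq2$ there are therefore
$O(\tau^4/k^3)$ lines with at least $k$ points of $P$. Summing over dyadic ranges,
these lines contribute $O(\tau^4/k)$ to $W$. The other lines contribute at most
$|P|\rho k$, since each point is on $\rho$ lines with slope in $R$. Taking
$k=2\tau/\sqrt\rho\geq2$ gives $W\ll\tau^3\sqrt\rho$. Comparing the two bounds
proves the lemma.
\end{proof}

The following is Konyagin and Shkredov's extension \cite[Section 3]{KS1} of
Solymosi's argument \cite{Solymosi}, stated without their side conditions.

\begin{lemma}\label{l:ks}
Let $A,\Lambda\subset\R_{>0}$ be finite and nonempty. For each
$\lambda\in\Lambda$ let $B_\lambda\subseteq A_\lambda$ have exactly $\tau\geq1$
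elements. Let $q$ be the largest number of solutions of an equation \eqref{e:lin}
in a set $B_{\lambda_1}\times B_{\lambda_2}\times B_{\lambda_3}$ with
$\lambda_1,\lambda_2,\lambda_3\in\Lambda$. Then
\[
|A+A|^2\gg|\Lambda|\tau^2\min\big\{|\Lambda|,\ \tau/\sqrt q\big\}\,.
\]
\end{lemma}

\begin{proof}
Note that $1\leq q\leq\tau^2$. As $|A+A|\geq\tau$, we may assume $|\Lambda|\geq2$.
Let $h$ be the minimum in the statement and put $N=\max\{2,\lfloor h\rfloor\}$,
so that $h/2\leq N\leq|\Lambda|$. Form $\lfloor|\Lambda|/N\rfloor$ disjoint
bunches of $N$ consecutive elements of $\Lambda$. Two distinct slopes
$\lambda_1,\lambda_2$ in one bunch produce $\tau^2$ distinct vector sums
\[
(a_1,\lambda_1a_1)+(a_2,\lambda_2a_2)\in(A+A)\times(A+A)\,,\qquad
a_i\in B_{\lambda_i}\,.
\]
The slopes of these vectors lie between $\lambda_1$ and $\lambda_2$, so different
bunches produce different sums.

Suppose that such a sum is also produced by another pair
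$\{\lambda_3,\lambda_4\}$ in the bunch, from $a_3\in B_{\lambda_3}$ and
$a_4\in B_{\lambda_4}$. Label this pair so that
$\lambda_4\notin\{\lambda_1,\lambda_2\}$. Applying $(x,y)\mapsto y-\lambda_4x$ to
both representations gives
\[
(\lambda_1-\lambda_4)a_1+(\lambda_2-\lambda_4)a_2=(\lambda_3-\lambda_4)a_3\,,
\]
an equation of the form \eqref{e:lin}. So the two pairs have at most $q$ sums in
common. Now $\big(\binom N2-1\big)q\leq\tau^2/2$, because either $N=2$ or
$N\leq\tau/\sqrt q$. Hence each pair produces at least $\tau^2/2$ sums that no
other pair does, and
\[
|A+A|^2\geq\Big\lfloor\frac{|\Lambda|}N\Big\rfloor\binom N2\frac{\tau^2}2
\gg|\Lambda|\tau^2h\,.\qedhere
\]
\end{proof}

\section{Proposition~\ref{p:main}}\label{sec:prop}
An arbitrary set $\Pi$ may contain about $|\Pi|^2$ solutions of \eqref{e:lin}. We
show that its subsets $\Pi_\lambda$ contain far fewer, for at least half of the
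elements $\lambda$ of any given large set. The points and lines in the proof are
of the kind introduced by Elekes \cite{Elekes}; see also \cite[Lemma 2]{RS}.

\begin{proposition}\label{p:main}
Let $\Pi,\Lambda\subset\R\setminus\{0\}$ be finite, with
$1\leq m:=|\Lambda|\leq|\Pi|^2$. There is $\Lambda'\subseteq\Lambda$ with
$|\Lambda'|\geq m/2$ such that, for all
$\lambda_1,\lambda_2,\lambda_3\in\Lambda'$, every equation \eqref{e:lin} has
$O(|\Pi|^2m^{-1/3})$ solutions in
$\Pi_{\lambda_1}\times\Pi_{\lambda_2}\times\Pi_{\lambda_3}$.
\end{proposition}

\begin{proof}
For $u\in\Pi$ let $d(u)$ be the number of $\lambda\in\Lambda$ with
$u\in\Pi_\lambda$. Changing the order of summation,
\[
\sum_{\lambda\in\Lambda}\ \sum_{u\in\Pi_\lambda}\frac1{d(u)}\leq|\Pi|\,.
\]
Let $\Lambda'$ consist of those $\lambda$ whose inner sum is at most $2|\Pi|/m$.
Then $|\Lambda'|\geq m/2$, and for all $\lambda\in\Lambda'$ and $T\geq1$,
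\begin{equation}\label{e:level}
|\{u\in\Pi_\lambda\colon d(u)<2T\}|\leq V_T:=\frac{4T|\Pi|}m\,.
\end{equation}

Fix an equation and $\lambda_1,\lambda_2,\lambda_3\in\Lambda'$. We count the
solutions $(u_1,u_2,u_3)$ with $T\leq\max_id(u_i)<2T$. By symmetry it is enough to
bound the number $Q_T$ of those in which the maximum is $d(u_1)$. In such
solutions $u_2$ and $u_3$ lie in the sets
$U_i=\{u\in\Pi_{\lambda_i}\colon d(u)<2T\}$, $i=2,3$, which have at most $V_T$
elements by \eqref{e:level}. Consider the point set $\Pi\times U_2$ and the
pairwise distinct lines
\[
\frac{c_1}{\mu}\,x+c_2y+c_3u_3=0\,,\qquad(\mu,u_3)\in\Lambda\times U_3\,.
\]
For each solution there are at least $T$ elements $\mu\in\Lambda$ with
$\mu u_1\in\Pi$, and for each of them the point $(\mu u_1,u_2)$ lies on the line
indexed by $(\mu,u_3)$. This incidence determines the solution. By
Lemma~\ref{l:st},
\[
TQ_T\ll\big(|\Pi|\,m\,V_T^2\big)^{2/3}+|\Pi|V_T+mV_T\,.
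\]
Substituting the value of $V_T$, we get
\[
Q_T\ll\frac{|\Pi|^2T^{1/3}}{m^{2/3}}+\frac{|\Pi|^2}m+|\Pi|
\ll\frac{|\Pi|^2T^{1/3}}{m^{2/3}}+|\Pi|\,.
\]
Since $1\leq d(u_i)\leq m$, it remains to sum over $T=1,2,4,\ldots$ with
$T\leq m$. The total is $O\big(|\Pi|^2m^{-1/3}+|\Pi|\log(2m)\big)$. The first term
dominates, because $m^{1/3}\log(2m)\ll m^{1/2}\leq|\Pi|$.
\end{proof}

\section{Proof of Theorem~\ref{t:sumprod}}\label{sec:proof}
We may assume that $A$ is large. Passing to the positive part of $A$ or of $-A$,
whichever is larger, we may also assume that $A\subset\R_{>0}$. Put $n=|A|$ and
$\Pi=AA$.

For $t=1,\ldots,n$ let $m_t$ be the number of $\lambda$ with $|A_\lambda|\geq t$.
The sum $\sum_\lambda|A_\lambda|^2$ counts the solutions of $ab=cd$ in $A$, so by
the Cauchy--Schwarz inequality
\[
\frac{n^4}{|\Pi|}\leq\sum_\lambda|A_\lambda|^2=\sum_{t=1}^n(2t-1)m_t
\ll\log n\cdot\max_t\,m_tt^2\,.
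\]
Let the maximum be attained at $t=\tau$. Put
$\Lambda=\{\lambda\colon|A_\lambda|\geq\tau\}$, $m=|\Lambda|$ and $E=m\tau^2$.
As $m\tau\leq\sum_\lambda|A_\lambda|=n^2$, we have
\begin{equation}\label{e:E}
E\gg\frac{n^4}{|\Pi|\log n}\,,\qquad\tau\geq\frac E{n^2}\,,\qquad
m\leq n^2\leq|\Pi|^2\,.
\end{equation}

Take $\Lambda'\subseteq\Lambda$ from Proposition~\ref{p:main}, and for each
$\lambda\in\Lambda'$ choose any $B_\lambda\subseteq A_\lambda$ with $\tau$
elements. Lemma~\ref{l:ks}, applied to $\Lambda'$, gives
\begin{equation}\label{e:sums}
|A+A|^2\gg E\min\big\{m,\ \tau/\sqrt q\big\}\,,
\end{equation}
where $q$ is the number of solutions of some equation \eqref{e:lin} in some
$B_{\lambda_1}\times B_{\lambda_2}\times B_{\lambda_3}$ with
$\lambda_1,\lambda_2,\lambda_3\in\Lambda'$.

Suppose that these solutions form $\rho$ classes under proportionality, and pick
one solution $(a_1,a_2,a_3)$ from each class. The $\rho n$ triples
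$(ba_1,ba_2,ba_3)$ with $b\in A$ are distinct, and they satisfy the same equation.
Moreover $ba_i\in\Pi_{\lambda_i}$, since both $a_i$ and $\lambda_ia_i$ belong to
$A$. Proposition~\ref{p:main} therefore gives $\rho n\ll|\Pi|^2m^{-1/3}$, and by
Lemma~\ref{l:er},
\[
q^6\ll\frac{\tau^{10}|\Pi|^2}{n\,m^{1/3}}\,.
\]
Cubing this and using \eqref{e:E}, we obtain
\[
\Big(\frac\tau{\sqrt q}\Big)^{36}\gg\frac{m\tau^6n^3}{|\Pi|^6}
=\frac{E\tau^4n^3}{|\Pi|^6}\geq\frac{E^5}{n^5|\Pi|^6}\,.
\]
The right-hand side is also at most $m^5\leq m^{36}$, because $E\leq mn^2$ and
$|\Pi|\geq n$. Thus it bounds from below the 36th power of either term of the
minimum in \eqref{e:sums}, up to a constant. Hence
\[
|A+A|^{72}\gg\frac{E^{41}}{n^5|\Pi|^6}\gg\frac{n^{159}}{|\Pi|^{47}\log^{41}n}\,,
\]
which is \eqref{e:main}. The last assertion of the theorem follows, since
$72+47=119$. \hfill$\Box$

\medskip
We remark that the dilation step has several precedents. The inclusion
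$AA_\lambda\subseteq(AA)_\lambda$ is that of Katz and Koester \cite{KK}. It is
used in \cite{RS}, following \cite{KS1}, to bound the size of $(AA)_\lambda$ from
below; here it carries the solutions of an equation into these sets. Dilating
vectors by the elements of $A$ is Balog's idea from the study of $AA+AA$, see
\cite[Section 6]{RS}. Playing many ratios that satisfy one linear relation against
the Szemer\'edi--Trotter theorem was suggested by Shkredov's proof
\cite{ShkredovDiff} that difference sets are not multiplicatively closed.

\end{document}
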